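# An explicit construction of slow-growing counterexamples to the strong Eremenko conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Brown's theorem on slow-growing Eremenko–Lyubich functions whose escaping set contains no curve to infinity. The tract is parametrised by an explicit series of hyperbolic tangents, and the entire function comes from one Cauchy transform. We also prove a converse, so the construction covers every growth rate in Brown's setting for which such a function exists. The converse shows that the hypothesis printed in Brown's theorem is slightly too weak and must be corrected.

## 1. Introduction

The class $\mathcal B$ consists of the transcendental entire functions whose critical and asymptotic values form a bounded set. The escaping set of $f$ is $I(f)=\{z: f^n(z)\to\infty\}$. A *curve to infinity* is a continuous map $\gamma:[0,\infty)\to\mathbb C$ with $\gamma(t)\to\infty$.

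### Known results

Eremenko [E] asked whether every point of $I(f)$ can be joined to infinity by a curve in $I(f)$. Rottenfußer, Rückert, Rempe and Schleicher [RRRS] proved this for $f\in\mathcal B$ of finite order. They also constructed $f\in\mathcal B$ for which $I(f)$ contains no curve to infinity. Such examples can satisfy $\log\log|f(z)|\le(\log|z|)^{1+o(1)}$; see [RRRS, §8] and [R, Theorem 1.10].

Brown [Br] quantified the $o(1)$. Call a positive function $\Theta$, defined for large $t$, *admissible* if $\Theta$ is non-increasing, $\Theta(t)\to0$, and $\Theta(t)\log t$ is non-decreasing. Put
$$\omega(t)=t^{\Theta(t)},\qquad \varphi(t)=t\,\omega(t),\qquad D_\beta(t)=(\log t)^{\beta\Theta(\log t)}\,\Theta(t).$$
Thus $\omega$ is non-decreasing and $\varphi(t)=t^{1+o(1)}$. A *$\Theta$-counterexample* is a function $f\in\mathcal B$ such that $I(f)$ contains no curve to infinity and
$$\log\log|f(z)|=O\big((\log|z|)^{1+\Theta(\log|z|)}\big)\qquad(z\to\infty,\ |f(z)|>e).$$

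Theorem 1.1 of [Br] asserts that a $\Theta$-counterexample exists if $\Theta$ decreases to $0$, $\Theta(t)\log t$ increases strictly to $\infty$, and $D_1(t)\to\infty$. Its main example is $\Theta(t)=(\log\log t)^{-\alpha}$ with $\alpha>0$. I know of no stronger result and no other proof.

Brown's proof uses hyperbolic estimates for the Riemann map of a slit domain with narrow gates. It tunes infinitely many gates at once, using the Poincaré–Miranda theorem and Carathéodory kernel convergence. It then obtains an entire function by Bishop's quasiconformal folding [Bi].

### What is new

**Theorem 1.** *Let $\Theta$ be admissible. A $\Theta$-counterexample exists if and only if there are a constant $C\ge1$ and sequences $r_n\to\infty$, $K_n\to\infty$ with*
$$r_nK_n\le\log K_{n+1}\le\log r_{n+1}\le C\varphi(r_n)\qquad\text{for all }n.\tag{$*$}$$

**Corollary 2.** *Let $\Theta$ be admissible.*

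*(a) (Brown's theorem, corrected.) If $D_\beta(t)\to\infty$ for some $\beta\in(0,1)$, then a $\Theta$-counterexample exists. This applies to $\Theta(t)=(\log\log t)^{-\alpha}$ for every $\alpha>0$.*

*(b) If $D_1(t)=O(\log\log t)$, then no $\Theta$-counterexample exists.*

*(c) Some $\Theta$ satisfies both the hypothesis of (b) and all the hypotheses of [Br, Theorem 1.1].*

By (b) and (c), **the statement printed in [Br], with $\beta=1$, is false.** The argument there in fact uses the hypothesis of (a). In the section "Building a logarithmic model" it needs
$$(\log t)^{-(1-\varepsilon)\Theta(\log t)/M}=o(\Theta(t))$$
for some $\varepsilon>0$ and $M>1$, which is that hypothesis with $\beta=(1-\varepsilon)/M$. So (a) recovers what Brown's argument yields, and Theorem 1 proves his conclusion for every admissible $\Theta$ for which it is true.

The main contribution is the existence proof in §§2–5. It uses no Riemann map, hyperbolic geometry, fixed point theorem or quasiconformal map. Beyond elementary complex analysis, it needs only the fact that the Cauchy transform solves the $\bar\partial$-equation. The converse and parts (b) and (c) are proved separately in §§6–7.

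The simplification comes from changing the shape of the tract. In logarithmic coordinates, the tracts of [RRRS] and [Br] double back horizontally. Ours always moves to the right, but makes tall vertical excursions. It can therefore be given by a formula, and its injectivity follows from convexity, as in the Noshiro–Warschawski criterion.

Several ideas are borrowed. The doubling of crossings in §5 is from [RRRS, §6]. The scales in §2 follow [Br]. Lemma 5 is a smooth version of the Cauchy integral method used in [RRRS, §7] and [R]. Brown [Br] also suggested that a converse should hold.

## 2. The scales

We first show that the hypothesis of Corollary 2(a) implies $(*)$. Put $\varepsilon=(1-\beta)/2$, take $r_0$ large, and set
$$r_{n+1}=e^{\varphi(r_n)},\qquad K_n=\omega(r_n)^\varepsilon .$$
Since $D_\beta\to\infty$, we have $\omega\to\infty$, so $K_n\to\infty$. Only the first inequality of $(*)$ needs proof. With $t=r_{n+1}$,
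$$\omega(\log t)^\beta\le\varphi(r_n)^{\beta\Theta(r_n)}=\omega(r_n)^{\beta(1+\Theta(r_n))}\le\omega(r_n)^{1-\varepsilon}.$$
Hence
$$\log K_{n+1}=\varepsilon\,\Theta(t)\,r_n\omega(r_n)\ge\varepsilon D_\beta(t)\,r_nK_n\ge r_nK_n.$$

The function $\Theta(t)=(\log\log t)^{-\alpha}$ is admissible for large $t$. With $y=\log\log t$, it has $\log D_\beta(t)=\beta y(\log y)^{-\alpha}-\alpha\log y\to\infty$. So Corollary 2(a) follows from the "if" part of Theorem 1, which we now prove.

Let $(r_n)$ and $(K_n)$ be any sequences as in Theorem 1. Put $k_n=K_n^{1/15}$ and $\ell_n=\log r_{n+1}$. After discarding finitely many terms, we have, for all $n\ge0$,
$$r_nk_n^{14}\le\log k_{n+1}\le\frac{\ell_n}{15},\qquad \ell_n\le C\varphi(r_n),\qquad 100\le k_n\le r_n\le e^{k_n}.\tag{1}$$
The last inequality holds because $\log r_{n+1}\le C\varphi(r_n)\le e^{r_n}\le k_{n+1}$ for large $n$. By (1), each of $r_n,k_n,\ell_n$ at least doubles when $n$ increases by one.

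## 3. An explicit tract

We write $s=\sigma+i\tau$ and work in the half-strip $S=\{\sigma>0,\ |\tau|<\pi\}$. Let $\Delta(\lambda)$ be the closed disc with diameter $[0,\lambda]$. A number $q\ne0$ lies in $\Delta(\lambda)$ exactly when $\operatorname{Re}(1/q)\ge1/\lambda$.

**Lemma 3.** *Let $p\in\mathbb R$, $\operatorname{Re}c>0$ and $L\ge2\pi|c|/\operatorname{Re}c$. For $|\tau|\le\pi$, the derivative $q$ of $c\tanh((s-p)/L)$ lies in $\Delta(\lambda)$, where $\lambda=2|c|^2/(L\operatorname{Re}c)$.*

*Proof.* Put $v=x+iy=(s-p)/L$, so that $1/q=L(1+\cosh2v)/(2c)$. Since $\cosh2v=\cosh2x\cos2y+i\sinh2x\sin2y$, we have
$$|\arg\cosh2v|\le2|y|\le2\pi/L\le\cos(\arg c)\le\pi/2-|\arg c|.$$
Hence $\operatorname{Re}(c^{-1}\cosh2v)\ge0$, and $\operatorname{Re}(1/q)\ge\frac L2\operatorname{Re}(1/c)=1/\lambda$. ∎

Define
$$p_n(j)=\log\big(r_{n+1}k_{n+1}^{\,j}\big),\qquad c_n=r_n(1+ik_n^6),\qquad L_n=r_nk_n^{13},\qquad M_n=\frac{r_{n+1}\ell_n}{r_n}.$$
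By (1), $\ell_n<p_n(1)<\dots<p_n(5)\le2\ell_n\le\ell_{n+1}$. Our parametrisation is
$$\psi=\sum_{n\ge0}(A_n+U_n+V_n),$$
where
$$A_n(s)=2r_{n+1}\tanh\frac s{M_n},$$
$$U_n(s)=c_n\Big(1+\tanh\frac{s-p_n(2)}{L_n}\Big),\qquad V_n(s)=\overline{c_n}\Big(1+\tanh\frac{s-p_n(4)}{L_n}\Big).$$
As $\sigma$ increases, $A_n$ advances to the right, $U_n$ steps up, and $V_n$ steps back down.

By Lemma 3 and (1),
$$A_n'\in\Delta(4r_n/\ell_n)\subset\Delta(4/k_n),\qquad U_n',V_n'\in\Delta(4/k_n)\qquad(|\tau|\le\pi).\tag{2}$$

**Lemma 4.** *The series converges locally uniformly on $S$, and the following hold there.*

*(a) If $\sigma\le p_n(1)$ or $\sigma=p_n(5)$, then $\psi(s)=O(r_n)$. If $\sigma=p_n(3)$, then $\psi(s)=2c_n+O(r_n)$. The implied constants are absolute.*

*(b) $\operatorname{Re}\psi(s)\ge\min(r_{n+1},\,\sigma r_n/\ell_n)$ for every $n$.*

*(c) $G=e^\psi$ is injective, and $\delta e^{-\sigma}\le|\psi'(s)|\le1$ for some $\delta>0$.*

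*Proof.* For $v=x+iy$ with $|y|\le\pi/4$ we have $|\tanh v|\le1$. Also $\tanh v=\pm1+O(e^{-2|x|})$ when $\pm x\ge1$.

(a) In all three cases $|s|\le3\ell_n$. We split the series into three parts.

- For $m<n$ we have $|A_m|+|U_m|+|V_m|\le2r_{m+1}+4|c_m|\le3r_{m+1}$. These terms contribute at most $6r_n$.
- For $m\ge n$, (2) and $A_m(0)=0$ give $|A_m(s)|\le12\,\ell_nr_m/\ell_m$. This bound is $12r_n$ for $m=n$, and at most $12k_{n+1}/k_m$ for $m>n$. These terms contribute at most $12r_n+24$.
- For $m\ge n$, the distance from $\sigma$ to $p_m(2)$ and to $p_m(4)$ is at least $\log k_{m+1}\ge k_mL_m$. So $U_m(s)$ equals $0$ if $\sigma<p_m(2)$, and $2c_m$ if $\sigma>p_m(2)$, up to an error $O(|c_m|e^{-2k_m})$. This error is $O(1/k_m)$, because $r_m\le e^{k_m}$. The analogous statement holds for $V_m$. Up to $O(1)$, these terms contribute $0$ if $\sigma\le p_n(1)$, $2c_n$ if $\sigma=p_n(3)$, and $2c_n+2\overline{c_n}=4r_n$ if $\sigma=p_n(5)$.

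This proves (a). The same bounds give uniform convergence on each set $S\cap\{\sigma\le p_n(1)\}$.

(b) The functions $U_m,V_m$ tend to $0$ as $\sigma\to-\infty$, and by (2) their real parts are non-decreasing in $\sigma$. So these real parts are non-negative. For the terms $A_m$, use
$$\operatorname{Re}\tanh v=\frac{\sinh2x}{\cosh2x+\cos2y}\ge\tanh x\ge\tfrac12\min(1,x)\qquad(x\ge0).$$

(c) Since $\sum12/k_n<1$, (2) and the triangle inequality give $\psi'\in\Delta(1)$. In particular $|\psi'|\le1$. Using (2) and $|\cosh v|\le e^{|x|}$, we also get
$$\operatorname{Re}\psi'\ge\operatorname{Re}A_0'\ge|A_0'|^2\ge\delta e^{-\sigma}.$$

Suppose that $s\ne s'$ and $\psi(s)-\psi(s')=2\pi i\nu$ with $\nu\in\mathbb Z$. Then $q=2\pi i\nu/(s-s')$ is the mean of $\psi'$ over the segment $[s',s]$. So $\operatorname{Re}q>0$, and $q\in\Delta(1)$ by convexity. Thus $\nu\ne0$ and
$$1\le\operatorname{Re}\frac1q=\frac{\operatorname{Im}(s-s')}{2\pi\nu}<1,$$
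a contradiction. ∎

By (b), the domain $\Omega=G(S)$ lies in $\{|z|>1\}$. By (b) and (c), $G(s)\to\infty$ if and only if $\sigma\to\infty$.

## 4. The entire function

**Lemma 5.** *There are $f\in\mathcal B$ and $a\in(0,e^{-2}]$ such that*
$$|f|\le\tfrac12\ \text{ on }\mathbb C\setminus\Omega,\qquad|f(G(s))-a\exp(e^s)|\le\tfrac12\ \text{ on }S.\tag{3}$$

*Proof.* Take a smooth function $\chi:\mathbb C\to[0,1]$ with bounded gradient, equal to $1$ on $P=\{\sigma>2,\ |\tau|<2\}$ and supported in $\{\sigma\ge1,\ |\tau|\le3\}$. Define $g(G(s))=\chi(s)\exp(e^s)$ on $\Omega$, and $g=0$ elsewhere. The set $G(\operatorname{supp}\chi)$ is closed in $\mathbb C$, so $g$ is smooth.

Put $\mu=\bar\partial g$. Since $\cos2<-1/3$, we have $\exp(e^s)=O(\exp(-e^\sigma/3))$ on $S\setminus P$. Hence, throughout $S$,
$$|\mu(G(s))|\,|G'(s)|=|\bar\partial\chi(s)\exp(e^s)|=O(\exp(-e^\sigma/3)).$$
By Lemma 4(b) and (c), both $|G'|$ and $1/|G'|$ are $O(e^\sigma)$. So $\mu$ is bounded, and
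$$\int_{\mathbb C}|\mu|\,dA=\int_S|\mu\circ G|\,|G'|^2\,dA<\infty.$$
The Cauchy transform
$$T(z)=\frac1\pi\int_{\mathbb C}\frac{\mu(\zeta)}{z-\zeta}\,dA(\zeta)$$
is therefore bounded: splitting at $|\zeta-z|=1$ gives $|T|\le2\|\mu\|_\infty+\|\mu\|_1$. It is smooth and satisfies $\bar\partial T=\mu$. (For compactly supported $\mu$ this is the standard fact [H, Theorem 1.2.2]. A part of $\mu$ that vanishes near $z$ contributes a function holomorphic near $z$.)

So $g-T$ is entire. Since $T$ and $(1-\chi)\exp(e^s)$ are bounded, $f=a(g-T)$ satisfies (3) for small $a>0$. It is transcendental, because it is unbounded along $G(\sigma)$ and bounded along $G(\sigma+i\pi/2)$ as $\sigma\to\infty$.

It remains to show that $f$ has no critical or asymptotic value of modulus greater than $2$. For $\operatorname{Re}w>1$ put $h(w)=f(G(\log w))$, so that $|h(w)-ae^w|\le\frac12$. If $|f(z)|>2$, then by (3) we have $z=G(\log w)$ with $|ae^w|>1$, and hence $\operatorname{Re}w>2$. Cauchy's estimate gives $|h'(w)-ae^w|\le\frac12$. Thus $f'(z)\neq0$.

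Now suppose that $f\to b\in\mathbb C$ along a curve $z(t)$, where $|b|>2$. Eventually $z(t)=G(\log w(t))$, with $w$ continuous and $|ae^{w(t)}-b|\le1$. Each component of $\{w:|ae^w-b|\le1\}$ is bounded. So $w(t)$ is bounded, and hence so is $z(t)$. Thus $b$ is not an asymptotic value. ∎

**Growth of $f$.** By (3),
$$\log|f(G(s))|\le e^\sigma.\tag{4}$$
Let $z$ be large with $|f(z)|>e$. Then $z=G(s)$ with $\ell_n\le\sigma<\ell_{n+1}$ for some $n$. Put $x=\log|z|=\operatorname{Re}\psi(s)$. By Lemma 4(b), one of two cases occurs.

- If $x\ge r_{n+1}$, then $\sigma<\ell_{n+1}\le C\varphi(r_{n+1})\le C\varphi(x)$.
- If $x\ge\sigma r_n/\ell_n$, then $x\ge r_n$ and $\sigma\le x\ell_n/r_n\le Cx\,\omega(r_n)\le C\varphi(x)$.

So $\log\log|f(z)|\le\sigma\le C\varphi(\log|z|)$, as required.

## 5. There is no curve to infinity

Suppose that $\gamma$ is a curve to infinity in $I(f)$. By (3), $f$ maps $\mathbb C\setminus\Omega$ into the unit disc, which is disjoint from $\Omega$. So escaping orbits lie entirely in $\Omega$, and we can write
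$$f^j(\gamma(t))=G(s_j(t))$$
with $s_j:[0,\infty)\to S$ continuous. Put $\sigma_j=\operatorname{Re}s_j$. Fix a large $m$ with $\sigma_0(0)<\ell_m$. All implied constants in this section are absolute.

**Step 1: $\sigma_j(0)<\ell_{m+j}$ for all $j$.** Assume this for $j$, and put $n=m+j+1$. By (4), $\operatorname{Re}\psi(s_{j+1}(0))\le e^{\sigma_j(0)}<r_n$. Lemma 4(b) then forces $\sigma_{j+1}(0)<\ell_n$.

**Step 2: with $n=m+j+1$, we have**
$$e^{\sigma_j(t)}=|\psi(s_{j+1}(t))|+O(r_n)\qquad\text{for all }t\ge0.\tag{5}$$
Put $E(t)=e^{s_j(t)}-\psi(s_{j+1}(t))$. Dividing (3) by $|G(s_{j+1}(t))|>1$ gives $|ae^{E(t)}-1|\le\frac12$. By continuity, $E(t)+\log a$ stays within distance $1$ of a single integer multiple of $2\pi i$. So $|E(t)-E(0)|\le2$. Step 1 and Lemma 4(a) give $E(0)=O(r_n)$, and (5) follows.

We know that $\sigma_0(t)\to\infty$. Since $\psi$ is bounded on bounded sets, (5) shows inductively that $\sigma_j(t)\to\infty$ for every $j$.

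**Step 3: crossings double.** Let $W_n=[p_n(1),p_n(5)]$. A *crossing* of $W_n$ by a real function is a compact interval at whose two ends the function takes the values $p_n(1)$ and $p_n(5)$, in either order.

Let $[t_1,t_2]$ be a crossing of $W_n$ by $\sigma_{j+1}$, where $n=m+j+1$. Choose $t_*\in(t_1,t_2)$ with $\sigma_{j+1}(t_*)=p_n(3)$. Since $m$ is large, (5) and Lemma 4(a) give
$$e^{\sigma_j(t_1)},\ e^{\sigma_j(t_2)}<r_nk_n,\qquad e^{\sigma_j(t_*)}\ge2r_nk_n^6-O(r_n)>r_nk_n^5 .$$
Thus $\sigma_j$ is below $W_{n-1}$ at $t_1$ and $t_2$, and above it at $t_*$. So $[t_1,t_2]$ contains two disjoint crossings of $W_{n-1}$ by $\sigma_j$.

**Conclusion.** By Steps 1 and 2, $\sigma_j$ crosses $W_{m+j}$ at least once. By Step 3, $\sigma_0$ then has $2^j$ disjoint crossings of $W_m$, for every $j$. But $\sigma_0(t)\to\infty$, so all these crossings lie in one compact interval. By uniform continuity their lengths have a positive lower bound. This is a contradiction.

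This proves the "if" part of Theorem 1, and with it Corollary 2(a). ∎

## 6. The converse

Let $f$ be any $\Theta$-counterexample. We derive $(*)$.

We use the logarithmic change of variable [EL, §2]: for $f\in\mathcal B$ and large $\rho>0$, there is a holomorphic function $\Phi$ on $\{\operatorname{Re}w>\rho\}$ such that $e^\Phi$ is injective and $f(e^{\Phi(w)})=e^w$.

The image of $\Phi$ contains no disc of radius greater than $\pi$. By Koebe's $1/4$-theorem, $|\Phi'(w)|\le8\pi/\operatorname{Re}w$ for $\operatorname{Re}w\ge2\rho$. Let $d=|z-w|$ and $r=\min(\operatorname{Re}z,\operatorname{Re}w)\ge2\rho$. Integrating along the polygon $z,\ z+d,\ w+d,\ w$, as in [RRRS, Lemma 3.1], gives
$$|\Phi(z)-\Phi(w)|\le8\pi\Big(2\log\Big(1+\frac dr\Big)+\frac d{r+d}\Big)\le80\log\Big(1+\frac dr\Big).\tag{6}$$

As $\operatorname{Re}w\to\infty$ we have $f(e^{\Phi(w)})\to\infty$, so $\operatorname{Re}\Phi(w)\to\infty$. By (6) and the growth bound on $f$, there is $C\geq1$ such that, for large $\operatorname{Re}w$,
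$$|\Phi(w)|\le C\log|w|,\qquad\log\operatorname{Re}w\le C\varphi(\operatorname{Re}\Phi(w))\le(\operatorname{Re}\Phi(w))^2.\tag{7}$$

Consider the compact sets $Q(t)=\{w:\operatorname{Re}w\ge t,\ |w|\le t^3\}$. By (7), $\Phi(Q(e^{t^2}))\subset Q(t)$ for all large $t$. Put $t_0=t$ and $t_{n+1}=e^{t_n^2}$. Call a sequence $(z_n)$ a *$t$-orbit* if $z_n\in Q(t_n)$ and $\Phi(z_{n+1})=z_n$ for all $n$.

By compactness, a $t$-orbit exists for each large $t$. It satisfies $f(e^{z_n})=e^{z_{n+1}}$, so $e^{z_0}\in I(f)$. Also $|e^{z_0}|\ge e^t$.

Suppose that the $t$-orbit were unique for each large $t$. If $t^{(i)}\to t$, then every subsequence of the $t^{(i)}$-orbits has a further subsequence converging termwise to a $t$-orbit. So $z_0$ would depend continuously on $t$, and $t\mapsto e^{z_0}$ would be a curve to infinity in $I(f)$.

Hence, for some large $t\ge160$, there are two distinct $t$-orbits $(z_n)$ and $(w_n)$. Put
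$$r_n=\min(\operatorname{Re}z_n,\operatorname{Re}w_n),\qquad d_n=|z_n-w_n|,\qquad K_n=(1+d_n/r_n)^{1/3}.$$
Then $r_n\ge t_n\to\infty$. By (6),
$$r_n(K_n^3-1)=d_n\le240\log K_{n+1}\le80\,d_{n+1}/r_{n+1}\le d_{n+1}/2.$$
So $d_n\to\infty$, and therefore $K_n\to\infty$. The three inequalities of $(*)$ now hold for large $n$:

- The last display gives $r_nK_n\le\log K_{n+1}$.
- Since $d_n\le2t_n^3\le2r_n^3$, we have $K_n\le r_n$.
- Applying (7) to the orbit that attains the minimum $r_n$ gives $\log r_{n+1}\le C\varphi(r_n)$.

Discarding finitely many terms completes the proof of Theorem 1. ∎

## 7. The endpoint $\beta=1$

*Proof of Corollary 2(b).* Suppose that $(*)$ holds. Its outer terms give $K_n\le C\omega(r_n)$. Put $X=C\varphi(r_n)\ge r_n$. Since $r_{n+1}\le e^X$ and $\omega$ is non-decreasing,
$$\log\omega(r_{n+1})\le X\Theta(e^X)=\frac{X\,D_1(e^X)}{\omega(X)}\le Cr_nD_1(e^X)=O(r_n\log r_n).$$
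Hence $r_nK_n\le\log K_{n+1}=O(r_n\log r_n)$, that is, $K_n=O(\log r_n)$. But then, for large $n$,
$$e^{r_n}\le K_{n+1}=O(\log r_{n+1})=O(r_n^2),$$
which is impossible. ∎

*Proof of Corollary 2(c).* Write $u(t)=\Theta(t)\log t$. Let $x_0=e^4$ and $x_{j+1}=e^{x_j}$. Define $b\in(0,1)$ by $(4e^{-4})^b=4e^{-2}$, and put
$$\Theta(t)=\tfrac12\,(4/\log t)^b\qquad(x_0\le t\le x_1).$$
On this interval $\Theta$ decreases strictly from $\frac12$ to $2e^{-2}$, and $u$ increases strictly from $2$. Extend $\Theta$ to $[x_0,\infty)$ by the recursion
$$\Theta(e^x)=u(x)e^{-u(x)},\qquad\text{equivalently}\qquad u(e^x)=x^{1-\Theta(x)}u(x).\tag{8}$$
The two definitions agree at $x_1$, so $\Theta$ is positive and continuous.

Suppose that $\Theta$ is strictly decreasing and $u$ is strictly increasing on $[x_0,x_j]$. Then $\Theta\le\frac12$ and $u\ge2$ there, so (8) gives the same monotonicity on $[x_1,x_{j+1}]$. By induction it holds on $[x_0,\infty)$.

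By (8), $u(e^x)\ge\sqrt x$. So $u\to\infty$, and hence $\Theta\to0$. Finally,
$$D_1(t)=e^{u(\log t)}\,\Theta(t)=u(\log t).$$
This tends to infinity, so all the hypotheses of [Br, Theorem 1.1] hold. It is also at most $\log\log t$, so (b) applies. ∎

The last section of [Br] also lists the regularity property $\Theta(t^2)/\Theta(t)\to1$. Our example has this property too, by (8) and the bound $0\le u(2x)-u(x)\le\Theta(x)\log2$. Adding it therefore does not rescue the case $\beta=1$.
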